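\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^{n,0}_{(2)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[An $L^2$ Torelli theorem]{K\"ahler hyperbolic manifolds, analytic cycles and an $L^2$ Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Torelli theorem for compact K\"ahler manifolds homotopy equivalent to negatively curved Riemannian manifolds. A homotopy equivalence between two of them is homotopic to a biholomorphism if and only if the square-integrable holomorphic forms of top degree on the two universal coverings have zero cup product. This reduces the strong rigidity conjectured by S.-T. Yau to the vanishing of one block of an $L^2$ period matrix. We also show that, in such a manifold, every closed aspherical quasiconvex submanifold of more than half the dimension is homologous to an analytic cycle. This yields a version of Siu's holomorphicity theorem with no curvature condition on the target. Neither result uses harmonic maps into the given manifolds. Both rest on the fact that, for K\"ahler hyperbolic manifolds $M$ and $N$ with the same word-hyperbolic fundamental group $\Gamma$, the manifold $(\wt M\times\wt N)/\Gamma$ is strongly pseudoconvex, as is $\wt M/H$ for every quasiconvex subgroup $H$.
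\end{abstract}

\maketitle

\section{Introduction}
By Mostow's theorem, a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. S.-T. Yau proposed the following K\"ahler analogue (\cite[p. 678]{Ya}).

\begin{conjecture}[Yau]\label{yau}
A compact K\"ahler manifold of complex dimension at least two with negative Riemannian sectional curvature carries only one complex structure.
\end{conjecture}

We are concerned with the version known as \emph{strong rigidity}: every homotopy equivalence from a compact K\"ahler manifold to such a manifold should be homotopic to a biholomorphism or to an anti-biholomorphism. Siu proved this when the curvature is strongly negative (\cite{Si}), and Zheng proved it in dimension two (\cite{Zh}). In both cases the map is deformed to a harmonic map, and a Bochner formula shows that the latter is holomorphic or anti-holomorphic. In higher dimensions the sign of the sectional curvature does not control the curvature term of this formula.

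Following Chen and Yang (\cite{CY}), one may ask more generally about compact K\"ahler manifolds which are only \emph{homotopy equivalent} to negatively curved manifolds. The K\"ahler metric then satisfies no curvature inequality, and the main tool is Gromov's K\"ahler hyperbolicity (\cite{Gr}). Gromov showed that these manifolds are projective and that their universal coverings carry $L^2$-harmonic $(p,q)$-forms exactly when $p+q$ is the complex dimension. Chen and Yang deduced that the canonical bundle is ample. From the von Neumann dimensions of Gromov's spaces P. Li derived a family of Chern number inequalities, which he offered as evidence for Conjecture \ref{yau} (\cite{Li}).

These results restrict the possible complex structures, but they do not produce holomorphic maps. It is natural to ask whether the $L^2$-Hodge decomposition itself, rather than its list of dimensions, determines the complex structure.

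\emph{The first purpose} of this article is to show that it does, and that a small part of it already suffices (Theorem \ref{torelli}). The graph of a homotopy equivalence $M\to N$ is a cycle of half the dimension of $M\times N$, and we show that its $L^2$ periods are the only obstruction to making it analytic. \emph{The second purpose} is to show that for quasiconvex submanifolds of more than half the dimension there is no obstruction (Theorem \ref{above}). Both statements come from a pseudoconvexity theorem for covering spaces (Theorem \ref{convex}).

We do not prove Conjecture \ref{yau}. What remains open in the strong rigidity problem is exactly the vanishing of the periods in Corollary \ref{cor-yau}.

\section*{Outline of this article}
Section \ref{s2} states the main results and their corollaries and relates them to earlier work. Section \ref{s3} collects the known theorems that we use. In Section \ref{s4} we construct two families of functions on K\"ahler hyperbolic coverings, starting from an estimate for a complex Monge--Amp\`ere equation. Section \ref{s5} combines them with the geometry of hyperbolic groups and proves the main results.

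\section{Main results}\label{s2}
Manifolds are connected and of positive dimension unless otherwise stated. A compact K\"ahler manifold is \emph{K\"ahler hyperbolic} if the lift of some K\"ahler form to the universal covering is the differential of a bounded $1$-form. On a closed aspherical manifold with word-hyperbolic fundamental group, every closed $2$-form has this property (\cite{Gr}, \cite{CY2}). Closed manifolds homotopy equivalent to negatively curved closed Riemannian manifolds are of this kind.

For a covering $\wt M$ of a compact complex $n$-dimensional manifold, $\HH(\wt M)$ denotes the Hilbert space of square-integrable holomorphic $n$-forms. For a smooth map $f:M\to N$ between K\"ahler manifolds of equal dimension, $|\det\dbar f|$ is the norm of the determinant of $\dbar f:T^{0,1}M\to T^{1,0}N$.

\begin{theorem}\label{torelli}
Let $M$ and $N$ be compact K\"ahler manifolds of dimension $n$, where $N$ is aspherical and $\pi_1(N)$ is word-hyperbolic. Let $h:M\to N$ be a smooth homotopy equivalence or, more generally, a smooth map which is surjective on fundamental groups and for which $h^*H^2(N;\mathbb R)$ contains a K\"ahler class. Let $\wt N$ be the universal covering of $N$, let $\wt M$ be its pull-back to $M$, and let $\wt h:\wt M\to\wt N$ be the induced map. The following are equivalent.
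\begin{enumerate}
\item $h$ is homotopic to a holomorphic map.
\item $\inf_f\int_M|\det\dbar f|=0$, where $f$ runs over the smooth maps homotopic to $h$.
\item For all $\alpha\in\HH(\wt M)$ and $\beta\in\HH(\wt N)$,
\begin{equation}\label{periods}
\int_{\wt M}\alpha\wedge\wt h^*\beta=0.
\end{equation}
\item The irreducible curves in $M$ on whose normalization $h$ is homotopic to a holomorphic map have Zariski dense union.
\end{enumerate}
If $h$ is a homotopy equivalence, the map in (1) is a biholomorphism.
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item Condition (\ref{periods}) says that the harmonic projection of $\wt h^*\beta$ has no component of type $(0,n)$. Nothing is assumed about its other components. Likewise, (2) holds as soon as $dh$ is complex linear on one complex line in each tangent space.
\item Word-hyperbolicity cannot be weakened to K\"ahler hyperbolicity. Let $C$, $C_1$, $C_2$ be pairwise non-isomorphic curves of genus two. The product of the identity of $C$ with a diffeomorphism $C_1\to C_2$ satisfies (2) and (3), but not (1).
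\item For homotopy equivalences of curves, the equivalence of (1) and (3) is a form of the injectivity of the period map of Nag and Sullivan (\cite{NS}).
\end{enumerate}
\end{remark}

Applying the theorem to $N$ and to its conjugate gives the following.

\begin{corollary}\label{cor-yau}
Let $h:M\to N$ be a smooth homotopy equivalence between compact K\"ahler manifolds which are homotopy equivalent to a negatively curved closed Riemannian manifold. If $h$ preserves the Hodge decomposition of the $L^2$-cohomology of the universal coverings, then it is homotopic to a biholomorphism. It is homotopic to a biholomorphism or an anti-biholomorphism if and only if one of the two pairings
$$\int_{\wt M}\alpha\wedge\wt h^*\beta,\qquad\int_{\wt M}\alpha\wedge\wt h^*\bar\beta$$
vanishes on $\HH(\wt M)\times\HH(\wt N)$.
\end{corollary}

Our second result has no hypothesis on periods. A subgroup of a word-hyperbolic group is \emph{quasiconvex} if the geodesics joining its elements stay within a bounded distance of it.

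\begin{theorem}\label{above}
Let $M$ be an aspherical compact K\"ahler manifold of complex dimension $n$ with word-hyperbolic fundamental group. Let $P$ be a closed oriented aspherical smooth manifold of real dimension $k>n$, and let $g:P\to M$ be a continuous map which identifies $\pi_1(P)$ with a quasiconvex subgroup of $\pi_1(M)$.
\begin{enumerate}
\item The integer $k$ is even, and $g_*[P]$ is a nonzero integral multiple of the class of an irreducible subvariety of $M$.
\item If $P$ is a K\"ahler manifold of complex dimension at least two with strongly negative curvature in the sense of Siu, for instance a ball quotient, then $g$ is homotopic to a holomorphic or an anti-holomorphic map.
\end{enumerate}
\end{theorem}

In (2) the curvature condition is placed on the source, whereas Siu's theorem places it on the target. Part (1) gives an obstruction to the existence of K\"ahler structures.

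\begin{corollary}\label{cor-geod}
If a negatively curved closed Riemannian manifold of dimension $2n$ is homotopy equivalent to a compact K\"ahler manifold, then each of its closed immersed totally geodesic submanifolds of dimension greater than $n$ is even-dimensional, orientable, and nonzero in rational homology.
\end{corollary}

The bound on the dimension is sharp. For every $n$, odd or even, some compact quotients of the unit ball in $\mathbb C^n$ contain closed totally geodesic real hyperbolic $n$-manifolds.

Both theorems follow from a statement about covering spaces.

\begin{definition}
A \emph{K\"ahler hyperbolic $\Gamma$-covering} is a connected Galois covering $\wt M\to M$ of a compact K\"ahler manifold, with group $\Gamma$, on which the lift of some K\"ahler form is the differential of a bounded $1$-form.
\end{definition}

\begin{theorem}\label{convex}
Let $\Gamma$ be a word-hyperbolic group, and let $Z$ be one of the following manifolds:
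\begin{enumerate}
\item $(\wt M\times\wt N)/\Gamma$, where $\wt M$ and $\wt N$ are K\"ahler hyperbolic $\Gamma$-coverings and $\Gamma$ acts diagonally;
\item $\wt M/H$, where $\wt M$ is a K\"ahler hyperbolic $\Gamma$-covering and $H\subset\Gamma$ is quasiconvex.
\end{enumerate}
Then there is a smooth proper plurisubharmonic function $\Phi:Z\to[-1,0)$ which is strictly plurisubharmonic outside a compact set. In particular $Z$ is holomorphically convex, and the union of its compact subvarieties of positive dimension is a compact analytic set.
\end{theorem}

\begin{remark}
If $M$ has a negatively curved K\"ahler metric, the pseudoconvexity in case (2) follows from the convexity of distance functions. See Dey--Kapovich (\cite{DK}) and Sarem (\cite{Sa}) for the complex analysis of such quotients, and Delzant--Gromov (\cite{DG}) for restrictions on quasiconvex subgroups of K\"ahler groups. Case (1) has been studied for discs by Diederich--Ohsawa (\cite{DO}) and Adachi (\cite{Ad}), and for a ball quotient $M=N$ by Lee--Seo (\cite{LS}). For two different manifolds there is no distance function between points of $\wt M$ and points of $\wt N$ whose convexity could be used, even if both are negatively curved.
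\end{remark}

As in \cite{Ad} and \cite{LS}, Taylor expansion along the diagonal turns holomorphic sections on $(\wt M\times\wt M)/\Gamma$ into symmetric differentials.

\begin{corollary}\label{cor-big}
Let $M$ be a K\"ahler hyperbolic manifold with word-hyperbolic fundamental group. Then every smooth projective model of a positive-dimensional irreducible subvariety of $M$ has big cotangent bundle.
\end{corollary}

Here a vector bundle is big if the tautological line bundle on its bundle of hyperplanes is big. Brunebarbe, Klingler and Totaro (\cite{BKT}) obtain bigness from curvature conditions or from variations of Hodge structure. Neither is assumed here.

\section{Background material}\label{s3}
We write $dd^c=i\partial\dbar$ and abbreviate plurisubharmonic to psh. The letters $C$ and $c$ denote positive constants which depend only on the fixed geometric data and may change from line to line. Forms, metrics and bundles keep their names when pulled back.

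\subsection{Analysis on coverings}
Let $X$ be a connected covering of a compact K\"ahler manifold $(Y,\theta)$ of dimension $k$. It is complete and has bounded geometry, and its balls of radius $R$ have volume at most $Ce^{CR}$. It has a uniformly locally finite partition of unity $\{\chi_j\}$ with uniformly bounded derivatives, each $\chi_j$ being supported in a unit ball $B(p_j,1)$. We call $\sum_jf(p_j)\chi_j$ the \emph{smoothing} of a function $f$. Where $f$ is $\eps$-Lipschitz on a unit ball, the first and second derivatives of its smoothing at the centre are at most $C\eps$.

\begin{theorem}[Cheng--Yau, {\cite[Thm 4.4]{ChY}}]\label{chengyau}
If $f$ and all its derivatives are bounded on $X$, there is a unique function $u$, bounded with all its derivatives, such that $\theta+dd^cu$ is uniformly equivalent to $\theta$ and $(\theta+dd^cu)^k=e^{u+f}\theta^k$.
\end{theorem}

\begin{theorem}[H\"ormander, Demailly, {\cite[Thms 4.1, 5.1]{De}}]\label{hormander}
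Let $B$ be a Hermitian line bundle on $X$ with curvature form $\omega_B$. Let $\varphi$ be quasi-psh with $\omega_B+dd^c\varphi\geq\zeta$, where $\zeta$ is a continuous semipositive form. Let $g$ be a $\dbar$-closed $B$-valued $(k,1)$-form supported where $\zeta>0$. Then $g=\dbar v$ with
$$\int_X|v|^2e^{-\varphi}\leq\int_X|g|_\zeta^2\,e^{-\varphi},$$
provided that the right-hand side is finite. Here $\zeta$ is used to measure the $(0,1)$-part of $g$.
\end{theorem}

Adding a logarithmic pole at a point to the weight and correcting a cut-off local section gives the following standard consequence.

\begin{lemma}\label{point}
There is a constant $C_Y$ with the following property. Let $B$ be a Hermitian line bundle on $Y$, and let $\varphi$ be quasi-psh on $X$ with $\omega_B+dd^c\varphi\geq C_Y\theta$. If $e^{-\varphi}$ is integrable on $B(x,t)$, then there is $s\in H^0(X,B)$ with
$$|s(x)|=1,\qquad\int_X|s|^2e^{-\varphi}\leq C(Y,B,t)\int_{B(x,t)}e^{-\varphi}.$$
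\end{lemma}

\subsection{Strongly pseudoconvex manifolds}\label{spc}
Let $Z$ be a noncompact complex manifold of dimension $m$ with an exhaustion which is strictly psh outside a compact set. By Grauert's theorem (\cite{Gra}), the union $E$ of its compact subvarieties of positive dimension is a compact analytic set, called the \emph{exceptional set}. There is a proper holomorphic map $\varpi:Z\to Z_0$ onto a Stein space which sends $E$ to a finite set and maps $Z\setminus E$ isomorphically onto the complement of that set.

For a coherent sheaf $\mathcal F$ and $q\geq1$, the sheaf $R^q\varpi_*\mathcal F$ is supported on $\varpi(E)$. The Leray spectral sequence and Cartan's Theorem B therefore give
\begin{equation}\label{leray}
H^q(Z,\mathcal F)\cong\varinjlim_{U\supset E}H^q(U,\mathcal F),\qquad q\geq1.
\end{equation}
By Narasimhan's theorem (\cite{Na}), $H_j(Z_0;\Z)$ vanishes for $j>m$ and is torsion-free for $j=m$. Since $E$ is a deformation retract of a neighbourhood, we obtain
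\begin{equation}\label{narasimhan}
H_j(Z,E;\Z)=0\ \text{ for }j>m,\qquad H_m(Z,E;\Z)\text{ is torsion-free}.
\end{equation}
Finally, if $\dim E\leq e$, then $E$ has no homology above degree $2e$, and $H_{2e}(E;\Z)$ is freely generated by the $e$-dimensional irreducible components of $E$.

\subsection{Hyperbolic groups}\label{hyp}
Let $|x-y|$ be a word metric on a word-hyperbolic group $\Gamma$, and put
$$(y|z)_x=\tfrac12\big(|x-y|+|x-z|-|y-z|\big).$$
There is a constant $\delta$ for which the following hold in the Cayley graph (\cite[III.H.1]{BH}).
\begin{enumerate}
\item[(H1)] $(y|z)_x\geq\min\{(y|w)_x,(w|z)_x\}-\delta$.
\item[(H2)] A point of a geodesic $[x,y]$ at distance at most $(y|z)_x$ from $x$ lies within $\delta$ of $[x,z]$. Moreover $(y|z)_x\geq\dist(x,[y,z])-\delta$.
\item[(H3)] A path of length $L\geq1$ from $x$ to $z$ passes within $\delta\log_2L+1$ of every point of $[x,z]$.
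\end{enumerate}

\section{Plurisubharmonic functions on K\"ahler hyperbolic coverings}\label{s4}
In this section $\wt M\to M$ is a K\"ahler hyperbolic $\Gamma$-covering of dimension $n$, and $\Gamma$ need not be word-hyperbolic. We fix a K\"ahler form $\omega$ with $\omega=d\eta$ on $\wt M$ and $\eta$ bounded, and a point $o\in\wt M$. By \cite{Gr}, $M$ is projective. We fix an ample line bundle $A$ with curvature form $\omega_A\geq2\omega$. Only Propositions \ref{linear} and \ref{well} will be used later.

\subsection{A Monge--Amp\`ere estimate}
Let $\mu:Y\to M$ be a projective resolution of an irreducible subvariety of dimension $k\geq1$, and let $\theta\geq\omega$ be a K\"ahler form on $Y$. The covering $\wt Y=Y\times_M\wt M$ may be disconnected. The group $\Gamma$ acts on it properly and cocompactly, and the map $\wt Y\to\wt M$ is proper.

Let $S$ be a smooth closed positive $(k-1,k-1)$-form on $\wt Y$ and $f$ a Lipschitz function with compact support. As in \cite{Gr}, Stokes' formula gives $\int f^2\omega\wedge S=-2\int f\,df\wedge\eta\wedge S$. Since $i\eta^{1,0}\wedge\eta^{0,1}\leq C\omega$, the Cauchy--Schwarz inequality yields
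\begin{equation}\label{hardy}
\int f^2\,\omega\wedge S\leq C_0\int df\wedge d^cf\wedge S.
\end{equation}
The constant $C_0$ is independent of $S$, so we may take for $S$ a power of an unknown K\"ahler form. For $t\geq0$ put $g_j(t)=e^t(1-e^{-t})^j$.

\begin{proposition}\label{MA}
There are constants $a,\Lambda,C>0$ with the following property. For each $\eps\in(0,1]$ and each smooth $(k,k)$-form $\sigma\geq0$ with compact support on $\wt Y$, there is a smooth function $u\leq0$ such that
$$\alpha:=\eps\theta+dd^cu>0,\qquad\alpha^k=e^u(\eps^k\theta^k+\sigma),$$
and
\begin{enumerate}
\item $u(y)\leq-1$ whenever $\sigma\geq\Lambda\theta^k$ on the unit ball about $y$;
\item for every smooth $W>0$ with $dW\wedge d^cW\leq a^2W^2\omega$,
$$\int Wg_2(-u)\,\omega\wedge\alpha^{k-1}+\int Wg_{k+1}(-u)\,\omega^k\leq C\int W\sigma.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{chengyau} to $\eps\theta$ on each component of $\wt Y$. The solution $u$ vanishes on all but finitely many components. If $\gamma_j\to\infty$ in $\Gamma$, every limit of $u\circ\gamma_j$ solves the equation with $\sigma=0$, and is zero by uniqueness. Hence $u$ tends to zero at infinity, and $u\leq0$ by the maximum principle.

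(1) Take $\chi$ supported in the unit ball about $y$, with $0\leq\chi\leq1$, $\chi(y)=1$ and $|dd^c\chi|\leq C$. If $u(y)>-1$, then $u+\chi$ has a positive maximum at a point of this ball. There $u>-1$ and $\alpha\leq C\theta$, so $e^{-1}\Lambda\leq C^k$. This is false for large $\Lambda$.

(2) Fix $t>0$ and put $v=\max(-u-t,0)$, which has compact support. We claim that, for $2\leq j\leq k+1$ and $S$ as in (\ref{hardy}),
\begin{equation}\label{step}
\int Wg_j(v)\,\omega\wedge S\leq C\int Wg_{j-1}(v)\,dd^cu\wedge S.
\end{equation}
Let $I$ be the left-hand side and $J=\int Wg_{j-2}(v)\,dv\wedge d^cv\wedge S$. Note that
$$g_{j-1}^2=g_jg_{j-2},\qquad g_{i-1}\leq g_i'\leq ig_{i-1}\quad(i\geq1).$$
Choose $a$ with $2a(k+1)\sqrt{C_0}\leq1$. Inequality (\ref{hardy}) for $f=(Wg_j(v))^{1/2}$ gives $I\leq\frac12C_0(a^2I+j^2J)$, so $I\leq C_0j^2J$. By Stokes' formula,
\begin{align*}
\int Wg_{j-1}(v)\,dd^cu\wedge S&=\int\big(Wg_{j-1}'(v)\,dv+g_{j-1}(v)\,dW\big)\wedge d^cv\wedge S\\
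&\geq J-a\sqrt{IJ}\geq J/2.
\end{align*}
This proves (\ref{step}).

Put $I_j=\int Wg_j(v)\,\omega^{j-1}\wedge\alpha^{k+1-j}$. Since $dd^cu\leq\alpha$, (\ref{step}) gives $I_j\leq CI_{j-1}$ for $j\geq3$. For $j=2$ take $S=\sum_{i=0}^{k-1}\alpha^i\wedge(\eps\theta)^{k-1-i}$. Then
$$S\geq\alpha^{k-1},\qquad dd^cu\wedge S=\alpha^k-\eps^k\theta^k\leq e^u\sigma.$$
As $g_1(v)e^u\leq1$, we get $I_2\leq C\int W\sigma$. Now let $t$ decrease to $0$.
\end{proof}

\subsection{Sections of a negative line bundle}
Let $r$ be the function $\dist(o,\cdot)$ on $\wt M$, and also its pull-back to $\wt Y$. In the next proof, the combination of Hahn--Banach duality with a Monge--Amp\`ere equation follows an idea of Lamari, Chiose and Popovici on compact manifolds (\cite{La}, \cite{Chi}, \cite{Po}).

\begin{lemma}\label{current}
On some component $Y'$ of $\wt Y$ there is a psh function $\psi\not\equiv-\infty$ with $dd^c\psi\geq\omega$ and $\psi\leq C(1+r)$.
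\end{lemma}

\begin{proof}
Put $Y_R=\{r<R\}\subset\wt Y$. Fix an integer $D>\operatorname{diam}M$ and put $F=\{r\leq D\}\subset\wt Y$. This set is compact and its translates cover $\wt Y$. Below, $R>D$ is an integer.

The function $\phi=\omega^k/\theta^k\leq1$ is locally comparable to a sum of squares of holomorphic functions, so $\log\phi$ is integrable on $Y$. For large $b$ we can thus normalize $\nu=c\,e^{-br}\theta^k$ to be a probability measure on $\wt Y$ with $\log\phi\in L^1(\nu)$.

\emph{Step 1.} Let $T$ be a smooth positive $(k-1,k-1)$-form with compact support in $Y_R$. We claim that
\begin{equation}\label{mass}
dd^cT\geq-\nu\quad\Longrightarrow\quad\tau:=\int\omega\wedge T\leq C_1R.
\end{equation}
Assume $\tau>0$. Choose a smooth form $\sigma_0\geq0$ with compact support and total mass $L\leq e^{CR}$, such that $\sigma_0\geq\Lambda\theta^k$ on $Y_{R+1}$. Apply Proposition \ref{MA} with
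$$\sigma=\sigma_0+(L/\tau)\,\omega\wedge T,\qquad W=1,\qquad\eps\int\theta\wedge T\leq1.$$
Then $u\leq-1$ on $Y_R$. Since $g_j(t)\geq ce^t$ for $t\geq1$,
$$\int_{Y_R}e^{-u}\,\omega\wedge\alpha^{k-1}\leq CL,\qquad\int e^{-u}\phi\,d\nu\leq e+CL.$$
By Jensen's inequality the second estimate gives $\int(-u)\,d\nu\leq CR$. Therefore
$$\int\alpha\wedge T\leq1+\int u\,dd^cT\leq1+\int(-u)\,d\nu\leq CR.$$
The inequality $\omega\leq(\operatorname{tr}_\alpha\omega)\alpha$ gives, for the densities of the forms involved,
$$k\,(\alpha\wedge T)\,(e^{-u}\omega\wedge\alpha^{k-1})\geq(e^{-u}\alpha^k)\,(\omega\wedge T)\geq\frac L\tau\,(\omega\wedge T)^2.$$
Take square roots, integrate over $Y_R$ and use the Cauchy--Schwarz inequality. We get $L\tau\leq CRL$, which is (\ref{mass}).

\emph{Step 2.} For a real smooth $(k,k)$-form $\xi$ with compact support in $Y_R$, put
$$p(\xi)=\inf\Big\{C_1Rt-\int\omega\wedge T\ :\ t\geq0,\ \xi\leq dd^cT+t\nu\Big\},$$
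where $T$ runs over the smooth positive forms with compact support in $Y_R$. Then $p<\infty$, $p$ is sublinear, and $p(0)=0$ by (\ref{mass}). In particular $p$ is finite. By the Hahn--Banach theorem there is a linear functional $\lambda\leq p$. It satisfies
$$\lambda(\xi)\leq0\ \text{ if }\xi\leq0,\qquad\lambda(\xi)\leq C_1R\ \text{ if }\xi\leq\nu,\qquad\lambda(dd^cT)\leq-\int\omega\wedge T.$$
Hence $-\lambda$ is a psh function $\psi\leq0$ on $Y_R$ with $dd^c\psi\geq\omega$ and $\int_{Y_R}|\psi|\,d\nu\leq C_1R$. It follows that $\sup_F\psi\geq-C_2R$.

\emph{Step 3.} Let $\osc(R)$ be the infimum of $\sup_{Y_R}\psi-\sup_F\psi$ over the locally integrable psh functions on $Y_R$ with $dd^c\psi\geq\omega$. By Step 2, $0\leq\osc(R)\leq C_2R$. The sequence $\osc(R)-2C_2R$ tends to $-\infty$, so it reaches a new minimum for infinitely many $R$, as in Pliss's lemma. For these $R$,
$$\osc(R)-\osc(R-j)\leq2C_2j,\qquad0\leq j<R-D.$$
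For each of them choose a competitor $\psi_R$ with $\sup_F\psi_R=0$ and $\psi_R\leq\osc(R)+1$. If $\gamma\in\Gamma$ and $j=\lceil r(\gamma o)\rceil<R-D$, then $\psi_R\circ\gamma$ is a competitor on $Y_{R-j}$. Hence
$$\sup_{\gamma F}\psi_R\leq\osc(R)+1-\osc(R-j)\leq2C_2j+1.$$
Thus $\psi_R\leq C(1+r)$ on any given compact set once $R$ is large. Each $\psi_R$ has a zero in $F$, and $F$ meets finitely many components of $\wt Y$. On one of these components a subsequence converges in $L^1_{\rm loc}$ to the required function.
\end{proof}

\begin{lemma}\label{section}
Let $V\subset M$ be a nonempty reduced closed analytic set, and let $\wt V$ be its preimage in $\wt M$. There is a nonzero section $s\in H^0(\wt V,A^{-1})$ with $|s|\leq Ce^{Cr}$.
\end{lemma}

\begin{proof}
This is trivial if $V$ is finite. Otherwise let $\mu:Y\to V$ be a projective resolution of a component of positive dimension. The conductor $\mathcal J$ of the normalization of $V$ is a coherent ideal, equal to $\mathcal O_V$ on the regular part. So for some $q$ there is $t\in H^0(V,\mathcal J\otimes A^{q-1})$ with $\mu^*t\neq0$.

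Since $\mu^*A$ is big, there are a quasi-psh function $\ell\leq0$ on $Y$ and a constant $C_3$ with $C_3\omega+dd^c\ell\geq\theta$. Let $\psi$ be given by Lemma \ref{current}. For large $p$, Lemma \ref{point} applies on $Y'$ to $B=\mu^*A^{-q}$ and $\varphi=p(C_3\psi+\ell)$, at a point near which $e^{-\varphi}$ is integrable. It gives a nonzero section $s'$ with $\int|s'|^2e^{-\varphi}<\infty$. As $\varphi\leq C(1+r)$, the mean value inequality gives $|s'|\leq Ce^{Cr}$.

Extended by zero, $s'$ is a section of $A^{-q}$ on the normalization of $\wt V$. Then $s=ts'$ is holomorphic on $\wt V$.
\end{proof}

\subsection{Two families of functions}
We now remove the poles by stratifying $M$ and gluing with maxima, in the spirit of Richberg (\cite{Ri}) and Demailly--P\u aun (\cite{DP}). We need to do so while keeping a linear bound.

\begin{proposition}\label{linear}
On every ball of radius $R\geq1$ in $\wt M$ there is a continuous function $\psi$ with $dd^c\psi\geq\omega$ and $|\psi|\leq CR$.
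\end{proposition}

\begin{proof}
By cocompactness it suffices to treat $B(o,R)$. Put $V_0=M$. Given $V_i\neq\emptyset$, let $s_i$ be a section on $\wt V_i$ as in Lemma \ref{section}. The common zero set of its translates $\gamma s_i$ is analytic and $\Gamma$-invariant, so it is the preimage of an analytic set $V_{i+1}\subsetneq V_i$. The process ends with $V_{l+1}=\emptyset$. Put
$$\lambda_i=\log\min\{1,\dist(\cdot,\wt V_i)\},$$
so that $\lambda_0=-\infty$ and $\lambda_{l+1}=0$.

\emph{Step 1.} We construct upper semicontinuous functions $\varphi_0,\dots,\varphi_l$ on $B(o,R)$ such that, for a constant $b\geq1$ independent of $R$,
\begin{enumerate}
\item[(a)] $\varphi_i\leq bR$;
\item[(b)] $\lambda_{i+1}\leq R+b^{-1}\max(\varphi_i,\lambda_i)$;
\item[(c)] near any point where $\varphi_i>\lambda_i+bR$, the function $\varphi_i$ is finite and continuous, and $dd^c\varphi_i\geq\omega$.
\end{enumerate}

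Choose finitely many triples of coordinate balls $U'\Subset U\Subset U''$ such that the $U'$ cover $M$. For a small fixed $\kappa>0$ there are smooth functions $\chi_U:U''\to[-\kappa,0]$, equal to $0$ on $U'$ and to $-\kappa$ near $\partial U$, with $dd^c\chi_U\geq-\omega$. Lift these data to $\wt M$.

Near a given compact set, finitely many translates of $s_i$ define $\wt V_{i+1}$ in $\wt V_i$. By the \L ojasiewicz inequality and equivariance, there are constants $C_4$ and $q\geq1$ such that
\begin{equation}\label{loj}
\max_{r(\gamma o)\leq R+C_4}|\gamma s_i|\geq c\,e^{q\lambda_{i+1}}\qquad\text{on }\wt V_i\cap B(o,R+1).
\end{equation}
From now on $\gamma$ ranges over the finite set in (\ref{loj}), and $U$ over the lifted balls whose closure meets $B(o,R)$. We have $|\gamma s_i|\leq e^{CR}$ on $\wt V_i\cap U''$. By Cartan's Theorem B and the open mapping theorem, $\gamma s_i$ extends to a section $s_{i,\gamma,U}$ of $A^{-1}$ on $U''$ whose $C^1$-norm on a fixed neighbourhood of $\overline U$ is at most $e^{CR}$. Put
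$$\varphi_i(x)=\max\big\{\log|s_{i,\gamma,U}(x)|^2+\chi_U(x)\ :\ \gamma,\ U\text{ with }x\in\overline U\big\}.$$
Each term satisfies $dd^c(\cdot)\geq\omega_A-\omega\geq\omega$, and $\varphi_i\leq CR$. This gives (a).

Let $\varrho=\dist(x,\wt V_i)$. If $\varrho$ exceeds a small fixed constant, then for large $b$ (b) is trivial at $x$ and the hypothesis of (c) fails. Otherwise, for a nearest point $x'\in\wt V_i$ and every $U$ with $x\in\overline U$,
\begin{equation}\label{near}
\big||s_{i,\gamma,U}(x)|-|\gamma s_i(x')|\big|\leq e^{CR}\varrho.
\end{equation}
Together with (\ref{loj}) this gives
$$e^{\lambda_{i+1}(x)}\leq\varrho+C\big(e^{\varphi_i(x)/2}+e^{CR}\varrho\big)^{1/q},$$
and (b) follows for large $b$.

Suppose that $\varphi_i(x)>\lambda_i(x)+bR$, so that $\varrho\leq e^{(\varphi_i(x)-bR)/2}$. Choose $U_1$ with $x\in U_1'$. If $x\in\partial U$, then (\ref{near}) for $U$ and $U_1$ gives
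$$|s_{i,\gamma,U}(x)|\leq e^{\varphi_i(x)/2}\big(1+2e^{(C-b/2)R}\big).$$
Since $\chi_U(x)=-\kappa$, the corresponding term is strictly smaller than $\varphi_i(x)$ when $b$ is large. So near $x$ only the terms with $x\in U$ contribute to the maximum. This proves (c).

\emph{Step 2.} Put $Q=4(l+1)b^l$, let $P$ be a large constant depending only on $b$ and $l$, and set
$$\psi=\max_{0\leq i\leq l}\psi_i,\qquad\psi_i=Q^i\varphi_i-iPR.$$
By (a), $\psi\leq CR$. Fix a point, and let $1\leq i\leq l+1$. If $\psi\leq-(i-\frac12)PR$ at this point, then $\varphi_j\leq-PR/(2Q^{i-1})$ for all $j<i$. Applying (b) $i$ times, starting from $\lambda_0=-\infty$, we obtain
\begin{equation}\label{close}
\psi\leq-(i-\tfrac12)PR\quad\Longrightarrow\quad\lambda_i\leq\Big(i-\frac{P}{2b^iQ^{i-1}}\Big)R.
\end{equation}
Since $\lambda_{l+1}=0$ and $P$ is large, the case $i=l+1$ shows that $\psi\geq-(l+1)PR$ everywhere.

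Suppose that $\psi=\psi_i$ at the point. If $i=0$, the hypothesis of (c) holds because $\varphi_0$ is finite. If $i\geq1$, then $\psi\leq(Q^lb-iP)R\leq-(i-\frac12)PR$, so (\ref{close}) applies. On the other hand,
$$\varphi_i\geq-\frac{(l+1)PR}{Q^i}=-\frac{PR}{4b^lQ^{i-1}}.$$
Hence $\varphi_i-\lambda_i\geq\big(P/(4b^lQ^{i-1})-l\big)R>bR$ for large $P$.

Thus (c) applies to every term attaining the maximum. The other terms are upper semicontinuous and do not contribute nearby. So $\psi$ is continuous and $dd^c\psi\geq\omega$.
\end{proof}

The second family separates a point from a distant ball, with an exponentially small loss of positivity.

\begin{proposition}\label{well}
There is $c_0>0$ such that, for all large $t$ and all $x,y\in\wt M$ with $\dist(x,y)\geq t$, there is a continuous quasi-psh function $w:\wt M\to[-\infty,\infty)$ with
$$w(x)=0,\qquad w\leq e^{-c_0t},\qquad w\leq-1\ \text{ on }B(y,c_0t),\qquad dd^cw\geq-e^{-c_0t}\omega.$$
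\end{proposition}

\begin{proof}
Apply Proposition \ref{MA} to $Y=M$ and $\theta=\omega$. Take $\sigma\leq\Lambda\omega^n$ supported in $B(y,c_1t+3)$ and equal to $\Lambda\omega^n$ on $B(y,c_1t+2)$. Take $W=e^{a'f}$, where $f$ is the smoothing of $\dist(y,\cdot)$ and $a'>0$ is a small constant. Then $u\leq-1$ on $B(y,c_1t+1)$. Since $g_{n+1}(v)\geq cv^{n+1}$,
$$\int_{B(x,2)}|u|^{n+1}\omega^n\leq Ce^{(Cc_1-a')t}.$$
Fix $c_1$ small. Then $\int_{B(x,2)}|u|\,\omega^n\leq Cp^{-2}$ with $p=e^{c_2t}$, where $c_2>0$ and $C$ do not depend on $\eps$.

Choose $\eps=p^{-2}$. The function $p^2u$ is nonpositive, satisfies $dd^c(p^2u)\geq-\omega$, and is bounded in $L^1(B(x,2))$. By the uniform exponential integrability of psh functions (\cite[Thm 4.4.5]{Ho}), $\int_{B(x,1)}e^{-pu}\omega^n\leq C$ for large $t$. Lemma \ref{point} gives a section $s$ of a fixed power of $A$ with
$$|s(x)|=1,\qquad\int_{\wt M}|s|^2e^{-pu}\omega^n\leq C.$$
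By the mean value inequality, $|s|^2\leq C$ everywhere and $|s|^2\leq Ce^{-p}$ on $B(y,c_1t)$. Take $w=2p^{-1}\log|s|^2$ and $c_0<\min(c_1,c_2)$.
\end{proof}

\section{Proofs of main results}\label{s5}
\subsection{Proof of Theorem \ref{convex}}
Now $\Gamma$ is word-hyperbolic. Choose a $\Gamma$-equivariant map $\wt M\to\Gamma$, $x\mapsto[x]$, with $\dist(x,[x]o)$ bounded, and do the same for $\wt N$. These maps are quasi-isometries. We apply the notation of Section \ref{hyp} to points of $\wt M$ and $\wt N$ through their images in $\Gamma$.

\begin{lemma}\label{shadow}
Let $R$ be sufficiently large. For all $x\in\wt M$ and $\xi\in\Gamma$ with $|x-\xi|\geq R$, there is a continuous strictly psh function $b_{x,\xi}$ on a neighbourhood of $\{x':|x'-x|\leq2R\}$ such that
$$b_{x,\xi}(x)\geq-1,\qquad b_{x,\xi}\leq1,\qquad b_{x,\xi}(x')\leq-10R\ \text{ if }(x'|\xi)_x\geq R/10.$$
\end{lemma}

\begin{proof}
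Put $\Sigma=\{x'\in\wt M:(x'|\xi)_x\geq R/10\}$. Let $\gamma$ be the point at distance $\lfloor R/20\rfloor$ from $[x]$ on a geodesic from $[x]$ to $\xi$, and put $y=\gamma o$. Then $\dist(x,y)\geq t:=cR$. Let $w$ be given by Proposition \ref{well}, and write $B_s=B(y,sc_0t)$. Note that $x\notin B_1$.

By (H2), geodesics from $[x]$ to points of $[\Sigma]$ pass within $\delta$ of $\gamma$. By (H3), a path of length $\ell$ in $\wt M$ from $x$ to $\Sigma$ therefore passes within $C\log(\ell+2)$ of $y$. So every such path which avoids $B_{1/2}$ has length at least $L+1$, where $L=e^{c'R}$ and $c'>0$.

Let $\dist'$ be the path distance in $\wt M\setminus B_{1/2}$, which may be infinite. Let $f$ be the smoothing of $\min\{1,\dist'(x,\cdot)/L\}$. It is defined outside $B_{3/4}$, where it satisfies
$$0\leq f\leq1,\qquad f(x)\leq1/L,\qquad f=1\ \text{ on }\Sigma,\qquad|dd^cf|\leq C/L.$$
The function $v=\max(w-f,-1)$ equals $-1$ on $B_1\setminus B_{3/4}$. Extend it by $-1$ over $B_{3/4}$. It is continuous on $\wt M$, and for some $\eps=e^{-c''R}$ with $c''>0$,
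$$v(x)\geq-\eps,\qquad v\leq\eps,\qquad v\leq-1+\eps\ \text{ on }\Sigma,\qquad dd^cv\geq-\eps\omega.$$
Let $\psi$ be given by Proposition \ref{linear} on a ball $B(x,CR)$ containing the set $\{|x'-x|\leq2R\}$. Since $R^2\eps\to0$ as $R\to\infty$, we may take $b_{x,\xi}=11R(v+2\eps\psi)$.
\end{proof}

We may assume that $Z$ is noncompact. Write $Z=X/G$, and define a function $\rho$ on $X$, as follows:
\begin{align*}
&\text{in case (1),}&X&=\wt M\times\wt N,&G&=\Gamma,&\rho(x,y)&=|x-y|;\\
&\text{in case (2),}&X&=\wt M,&G&=H,&\rho(x)&=\min_{\xi\in H}|x-\xi|.
\end{align*}
The function $\rho$ descends to $Z$, where it is locally bounded and tends to infinity. In case (1), $|z-z'|$ denotes the larger of the word distances in the two factors. In both cases $|\rho(z)-\rho(z')|\leq2|z-z'|$, and $|z-z'|\leq C$ when $\dist(z,z')\leq1$. Fix $R$ much larger than this $C$, than $\delta$ and than the quasiconvexity constant of $H$, and large enough for Lemma \ref{shadow} on each factor.

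\emph{Step 1: local barriers.} For each $z$ with $\rho(z)\geq10R$ we construct a continuous strictly psh function $b_z$ near $\{|z'-z|\leq2R\}$ with $b_z(z)\geq-2$, $b_z\leq2$ and
\begin{equation}\label{barrier}
b_z(z')\leq\rho(z')-\rho(z)-R/2\qquad\text{if }R\leq|z'-z|\leq2R.
\end{equation}

In case (1), with $z=(x,y)$, put $b_z(x',y')=b_{x,[y]}(x')+b_{y,[x]}(y')$. If $(x'|y)_x$ or $(y'|x)_y$ is at least $R/10$, then $b_z(z')\leq1-10R$, and (\ref{barrier}) holds because $\rho(z')-\rho(z)\geq-4R$. Suppose that both are smaller than $R/10$. Since $(x|x')_y\geq8R$, (H1) gives $(y'|x')_y\leq R/10+\delta$. Hence
\begin{align*}
\rho(z')&=|x'-x|+|x-y|+|y-y'|-2(x'|y)_x-2(y'|x')_y\\
&\geq\rho(z)+R-2R/5-2\delta\geq\rho(z)+R/2+2,
\end{align*}
and (\ref{barrier}) holds because $b_z\leq2$.

In case (2), with $z=x$, let $\xi\in H$ be nearest to $[x]$ and put $b_z=b_{x,\xi}$. As before, only the points with $(x'|\xi)_x<R/10$ need attention. For every $\xi'\in H$, (H2) and quasiconvexity give $(\xi|\xi')_x\geq9R$. So $(x'|\xi')_x\leq R/10+\delta$ by (H1), and
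$$|x'-\xi'|\geq R+|x-\xi'|-R/5-2\delta\geq\rho(x)+R/2+2.$$
This proves (\ref{barrier}).

\emph{Step 2: gluing.} Let $K$ be the closure of $\{\rho\geq11R\}$ in $X$, so that $\rho\geq10R$ on $K$. As $G$ acts freely, the functions $b_z$ can be chosen equivariantly. Choose a $G$-invariant locally finite set $I\subset K$ such that the open sets
$$O_z=\{z':\dist(z,z')<1,\ b_z(z')>-3\},\qquad z\in I,$$
cover $K$. Let $D_z$ be the open unit neighbourhood of $\{|z'-z|\leq R\}$. It contains $O_z$, and (\ref{barrier}) holds on $\partial D_z$.

Put $a=1/(16R^2)$, and define on $\overline D_z$ the negative strictly psh function
$$\Phi_z=-e^{-a\rho(z)}\big(1-a(b_z+R/4)\big).$$
For $z'\in\overline D_z$ and $t=\rho(z')-\rho(z)$ we have $|t|\leq4R$, and hence
$$1-at\leq e^{-at}\leq1-a(t-1).$$
On $O_z$ we have $b_z+R/4>t$, and on $\partial D_z$ we have $b_z+R/4<t-1$. Therefore
$$\Phi_z>-e^{-a\rho}\ \text{ on }O_z,\qquad\Phi_z<-e^{-a\rho}\ \text{ on }\partial D_z.$$
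For $z'\in K$ put
$$\Phi_0(z')=\max\{\Phi_z(z'):z\in I,\ z'\in\overline D_z\}.$$
The maximum is locally finite, and it is never attained by a term with $z'\in\partial D_z$. So $\Phi_0$ is continuous and strictly psh on the interior of $K$, and $-e^{-a\rho}<\Phi_0<0$.

The function $\Phi_0$ descends to the complement of a compact subset of $Z$ and tends to $0$ at infinity. By Richberg's approximation theorem (\cite{Ri}), applied with an error smaller than $|\Phi_0|/2$, we may assume that it is smooth. Take a compact set $K_0\subset Z$ such that $\Phi_0$ is defined near the closure of $Z\setminus K_0$, and choose $t_0$ with $\max_{\partial K_0}\Phi_0<t_0<0$. Let $\kappa$ be a smooth convex function which equals $-1$ on $(-\infty,t_0]$, has positive derivative on $(t_0,\infty)$, and vanishes at $0$. Then $\Phi=\kappa(\Phi_0)$ on $Z\setminus K_0$, extended by $-1$ over $K_0$, has the required properties.

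The last assertion of the theorem follows from Section \ref{spc}, applied to the exhaustion $-\log(-\Phi)$.\qed

\subsection{Cycles and periods}
The next proposition turns Theorem \ref{convex} into an existence theorem for subvarieties. The boundedness of $\Phi$ is what allows us to test only square-integrable forms.

\begin{proposition}\label{cycles}
Let $Z$ be as in Theorem \ref{convex}, let $m=\dim_{\mathbb C}Z$, and let $E$ be the union of its compact subvarieties of positive dimension. The map $H_j(E;\Z)\to H_j(Z;\Z)$ is bijective for $j>m$. For $j=m$ it is injective with torsion-free cokernel, and its image contains every class on which all square-integrable holomorphic $m$-forms have period zero.
\end{proposition}

\begin{proof}
If $Z$ is compact then $E=Z$, so assume that it is not. All assertions but the last follow from (\ref{narasimhan}).

Suppose that $\mathfrak c\in H_m(Z;\Z)$ does not come from $E$. Since the cokernel is torsion-free, some class in $H^m(Z;\mathbb C)$ restricts to zero on $E$ and is nonzero on $\mathfrak c$. Represent it by a closed form $\Theta$ which vanishes near $E$.

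We first make $\Theta$ holomorphic. Let $q$ be the largest integer with $\Theta^{m-q,q}\neq0$, and suppose that $q\geq1$. This component is $\dbar$-closed and vanishes near $E$. By the injectivity in (\ref{leray}), it equals $\dbar\tau$ for some $\tau$ on $Z$. The form $\tau$ is $\dbar$-closed near $E$. If $q\geq2$, the surjectivity in (\ref{leray}) allows us to subtract from it a global $\dbar$-closed form so that it vanishes near $E$. Replacing $\Theta$ by $\Theta-d\tau$ lowers $q$, and preserves the vanishing near $E$ if $q\geq2$. After finitely many steps $\Theta$ is a holomorphic $m$-form with $\int_{\mathfrak c}\Theta\neq0$.

We next make it square-integrable. Choose $t_1<t_2<0$ such that $\{\Phi<t_1\}$ contains a cycle representing $\mathfrak c$ and $\Phi$ is strictly psh on $\{\Phi\geq t_1\}$. Let $\kappa$ be a smooth convex function which vanishes on $(-\infty,t_1]$ and has positive derivative afterwards. Let $\chi$ be a smooth function with compact support, equal to $1$ on $\{\Phi\leq t_2\}$. As $Z$ covers a compact K\"ahler manifold, Theorem \ref{hormander} gives for each $p\geq1$ a form $v_p$ with
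$$\dbar v_p=\dbar\chi\wedge\Theta,\qquad\int_Z|v_p|^2e^{-p\kappa(\Phi)}\leq C/p.$$
Since $\kappa(\Phi)$ is bounded, the holomorphic form $\chi\Theta-v_p$ is square-integrable. As $p\to\infty$ it converges to $\Theta$ locally uniformly on $\{\Phi<t_1\}$. Its period on $\mathfrak c$ is therefore nonzero for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{torelli}}
Put $\Gamma=\pi_1(N)$. Every closed $2$-form on $N$ has a bounded primitive on $\wt N$, and some K\"ahler form on $M$ differs from the pull-back of such a form by an exact form. So $\wt M$ and $\wt N$ are K\"ahler hyperbolic $\Gamma$-coverings, and Proposition \ref{cycles} applies to $Z=(\wt M\times\wt N)/\Gamma$ with $m=2n$.

The projection $Z\to M$ is a fibre bundle with contractible fibre $\wt N$, so its sections are all homotopic. Since $Z$ covers $M\times N$, the graph of any map $f$ homotopic to $h$ lifts to a section $s_f$. The class $\mathfrak c=(s_f)_*[M]$ is independent of $f$ and generates $H_{2n}(Z;\Z)\cong\Z$.

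The K\"ahler form of $\wt N$ is exact, so $\wt N$ has no compact subvariety of positive dimension. Hence the projection $E\to M$ is finite and $\dim E\leq n$. We claim that
\begin{equation}\label{key}
H_{2n}(E;\Z)\neq0\quad\Longrightarrow\quad h\text{ is homotopic to a holomorphic map}.
\end{equation}
Indeed, the injection $H_{2n}(E;\Z)\to\Z\mathfrak c$ has torsion-free cokernel, so it is then bijective. Thus $E$ has exactly one component $E_0$ of dimension $n$, and $[E_0]=\pm\mathfrak c$. The finite map $E_0\to M$ has degree one, and it is an isomorphism because $M$ is normal. Its inverse is a holomorphic section of $Z$. Composing with $Z\to N$ gives a holomorphic map homotopic to $h$.

Condition (1) clearly implies (2). It implies (4) because $M$ is projective.

\emph{(4) implies (1).} The normalization of each curve in (4) lifts holomorphically to $Z$, and the lift lies in $E$. So $E\to M$ is surjective, $\dim E=n$, and (\ref{key}) applies.

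\emph{(2) implies (3).} For $\alpha\in\HH(\wt M)$ and $\beta\in\HH(\wt N)$, consider on $\wt M\times\wt N$ the Poincar\'e series
$$\mathcal P(\alpha,\beta)=\sum_{\gamma\in\Gamma}\gamma^*(\alpha\wedge\beta).$$
By the mean value and Cauchy--Schwarz inequalities it converges absolutely and locally uniformly. It defines a holomorphic $2n$-form on $Z$ of pointwise norm at most $C\|\alpha\|\|\beta\|$. Unfolding the sum gives
\begin{equation}\label{unfold}
\int_{\wt M}\alpha\wedge\wt h^*\beta=\int_{\mathfrak c}\mathcal P(\alpha,\beta)=\int_Ms_f^*\mathcal P(\alpha,\beta).
\end{equation}
Only the $(0,n)$-part of the pull-back of $\beta$ contributes to the last integrand. So the integral is bounded by $C\|\alpha\|\|\beta\|\int_M|\det\dbar f|$, and (3) follows.

\emph{(3) implies (1).} Let $\Theta$ be a square-integrable holomorphic $2n$-form on $Z$, regarded as an invariant form on $\wt M\times\wt N$. The product of a small ball in either factor with the whole other factor embeds in $Z$. By the mean value inequality, $\Theta$ is therefore square-integrable in each variable separately, with uniformly bounded norm.

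For $y\in\wt N$ choose a unit vector $e_y$ in the fibre of the canonical bundle at $y$. Define $\alpha_y\in\HH(\wt M)$ and $\beta_y\in\HH(\wt N)$ by
$$\Theta(\cdot,y)=\alpha_y\wedge e_y,\qquad\beta(y)=\langle\beta,\beta_y\rangle\,e_y\quad\text{for all }\beta\in\HH(\wt N).$$
Their norms are bounded. The product $\alpha_y\wedge\beta_y$ does not depend on the choice of $e_y$, and it depends equivariantly on $y$. Let $F$ be a bounded measurable fundamental domain in $\wt N$. The reproducing property of the Bergman kernel gives
$$\Theta=\int_{\wt N}\alpha_y\wedge\beta_y\,dV(y)=\int_F\mathcal P(\alpha_y,\beta_y)\,dV(y).$$
By (3) and (\ref{unfold}), $\int_{\mathfrak c}\Theta=0$. Proposition \ref{cycles} now shows that $\mathfrak c$ comes from $H_{2n}(E;\Z)$, and (\ref{key}) applies.

Finally, a holomorphic homotopy equivalence $M\to N$ has degree one. It contracts no curve, since curves in $M$ are nonzero in homology. It is thus finite and birational, hence an isomorphism.\qed

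\subsection{Proofs of Theorem \ref{above} and of the corollaries}
\begin{proof}[Proof of Theorem \ref{above}]
Put $H=g_*\pi_1(P)$ and $Z=\wt M/H$, where $\wt M$ is the universal covering. The map $g$ lifts to a homotopy equivalence $P\to Z$. By Proposition \ref{cycles}, $H_j(E;\Z)\cong H_j(P;\Z)$ for $j>n$. Taking $j=k$ shows that $2\dim E\geq k$. Taking $j=2\dim E$ then shows that $2\dim E=k$. Since $H_k(E;\Z)\cong\Z$, the set $E$ has exactly one component $E_0$ of dimension $k/2$, and $[E_0]=\pm[P]$ in $H_k(Z;\Z)$. The map $E_0\to M$ is finite. This proves (1).

For (2), let $\widehat E\to E_0$ be a projective resolution. Composing $\widehat E\to Z$ with a homotopy inverse $Z\to P$ gives a map of degree $\pm1$. By the Eells--Sampson theorem it is homotopic to a harmonic map $f:\widehat E\to P$, whose real rank is $k\geq4$ at some point. By Siu's theorem (\cite[Thm 1]{Si}), a harmonic map with this property, from a compact K\"ahler manifold to a strongly negatively curved one, is holomorphic or anti-holomorphic. After conjugating $P$ if necessary, $f$ is therefore a birational morphism.

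The projective manifold $M$ is aspherical, so it contains no rational curves. Hence the rational map $P\dashrightarrow\widehat E\to M$ is a morphism $g'$. By construction $g'\circ f$ is homotopic to $g\circ f$. Since $f$ is an isomorphism on fundamental groups and $M$ is aspherical, $g'$ is homotopic to $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-geod}]
A closed immersed totally geodesic submanifold is aspherical, and its fundamental group injects with quasiconvex image. If it is orientable, Theorem \ref{above} applies. If it were not, its orientation covering would be zero in the rational homology of the ambient manifold, contradicting the same theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-big}]
Let $Z=(\wt M\times\wt M)/\pi_1(M)$, with first projection $p:Z\to M$. A neighbourhood of the diagonal of $M\times M$ embeds in $Z$. As before, $p$ is finite on $E$. By Cartan's Theorem A for the coherent sheaf $\varpi_*p^*A^{-1}$, the sections of $p^*A^{-1}$ have no common zero outside $E$.

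Let $\mu:Y\to M$ be a projective resolution of the given subvariety. A small connected neighbourhood $U$ of the diagonal of $Y\times Y$ maps to $Z$, and its image is not contained in $E$ because $p|_E$ is finite. So some section of $p^*A^{-1}$ has nonzero pull-back to $U$. Its leading Taylor coefficient along the diagonal is a nonzero section of $S^j\Omega^1_Y\otimes\mu^*A^{-1}$ for some $j$.

Thus $\mathcal O(j)\otimes\mu^*A^{-1}$ is effective on $\mathbb P(\Omega^1_Y)$. Since $\mu^*A$ is big on $Y$, the bundle $\mathcal O(1)\otimes\mu^*A^q$ is big for large $q$. It follows that $\mathcal O(1+qj)$ is big. The spaces of symmetric differentials are birational invariants, so the choice of model does not matter.
\end{proof}

\begin{thebibliography}{BKT}

\bibitem[Ad]{Ad} M. Adachi, \emph{On weighted Bergman spaces of a domain with Levi-flat boundary}, Trans. Amer. Math. Soc. \textbf{374} (2021).

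\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BKT]{BKT} Y. Brunebarbe, B. Klingler and B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. \textbf{162} (2013).

\bibitem[CY]{CY} B.-L. Chen and X. Yang, \emph{Compact K\"ahler manifolds homotopic to negatively curved Riemannian manifolds}, Math. Ann. \textbf{370} (2018).

\bibitem[CY2]{CY2} B.-L. Chen and X. Yang, \emph{On Euler characteristic and fundamental groups of compact manifolds}, Math. Ann. \textbf{381} (2021).

\bibitem[ChY]{ChY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980).

\bibitem[Chi]{Chi} I. Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. \textbf{26} (2016).

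\bibitem[DG]{DG} T. Delzant and M. Gromov, \emph{Cuts in K\"ahler groups}, Progr. Math. \textbf{248}, Birkh\"auser, 2005.

\bibitem[De]{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[DK]{DK} S. Dey and M. Kapovich, \emph{A note on complex-hyperbolic Kleinian groups}, arXiv:2001.04012.

\bibitem[DO]{DO} K. Diederich and T. Ohsawa, \emph{Harmonic mappings and disc bundles over compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985).

\bibitem[Gra]{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).

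\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991).

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[La]{La} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[LS]{LS} S. Lee and A. Seo, \emph{Symmetric differentials and jets extension of $L^2$ holomorphic functions}, arXiv:2008.06942.

\bibitem[Li]{Li} P. Li, \emph{K\"ahler hyperbolic manifolds and Chern number inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[NS]{NS} S. Nag and D. Sullivan, \emph{Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. \textbf{32} (1995).

\bibitem[Na]{Na} R. Narasimhan, \emph{On the homology groups of Stein spaces}, Invent. Math. \textbf{2} (1967).

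\bibitem[Po]{Po} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016).

\bibitem[Ri]{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968).

\bibitem[Sa]{Sa} W. Sarem, \emph{Holomorphic functions on geometrically finite quotients of the ball}, arXiv:2411.16620.

\bibitem[Si]{Si} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980).

\bibitem[Ya]{Ya} S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982.

\bibitem[Zh]{Zh} F. Zheng, \emph{First Pontrjagin form, rigidity and strong rigidity of nonpositively curved K\"ahler surface of general type}, Math. Z. \textbf{220} (1995).

\end{thebibliography}
\end{document}
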